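\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\db}{\bar\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[The mCH equation with spectral singularities]{Long-time asymptotics for the modified Camassa-Holm equation with spectral singularities}
\author{Claude}
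\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the modified Camassa-Holm equation with linear dispersion for soliton-free Schwartz data whose scattering coefficient may have real zeros of any finite order. Earlier long-time results for this problem exclude such zeros. We show that the usual asymptotics survive off finitely many rays, prove a decay estimate on the whole line, and describe the wave front $x\approx 2t$ by a Fredholm determinant. When the mass of the data is an odd multiple of $\pi$, the decay rate $t^{-1/3}$ fails. Although there is no discrete spectrum, the front then splits into a train of solitons of alternating sign and height of order $(\log t/t)^{1/3}$. We find their heights and positions, and the exact asymptotics of the maximum of the solution.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the initial value problem for the modified Camassa-Holm (mCH) equation
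\begin{subequations}\label{mch}
\begin{gather}
m_t+\big(m(u^2-u_x^2)\big)_x+\kappa u_x=0,\qquad m=u-u_{xx},\quad x\in\R,\ t>0,\\
u(x,0)=u_0(x),
\end{gather}
\end{subequations}
with real Schwartz data and $\kappa>0$. After rescaling $t$ and $u$ we may take $\kappa=2$. The equation goes back to Fokas \cite{Fo}, Fuchssteiner \cite{Fu}, Olver and Rosenau \cite{OR} and Qiao \cite{Q}. Xu and Fan \cite{XF} expressed its solution through a Riemann-Hilbert problem. Assuming that the scattering coefficient $a$ has no zeros, they gave the long-time behavior in the four sectors separated by $x/t=-\frac14,0,2$. Yang and Fan \cite{YF} added finitely many solitons and lowered the regularity. Yang, Fan and Liu \cite{YFL} constructed global solutions for small data. Tong and Tian \cite{TT} studied Painlev\'e asymptotics near $x/t=2$ and $x/t=-\frac14$; see \cite{XYZ} for a nonzero background.

All these results on \eqref{mch} belong to the setting in which $a$ has no real zeros. Such zeros, called spectral singularities, are not ruled out by smoothness or decay. At the spectral point that governs the front $x=2t$ one has $a=\cos(\frac12\int u_0\,dx)$, so every datum whose mass is an odd multiple of $\pi$ has one.

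Here we allow real zeros of any finite order. Theorem \ref{main} extends the asymptotics of \cite{XF} to this class off finitely many rays. It also gives a decay estimate for all $x$, a logarithmic law on the exceptional rays, and a uniform formula at the front. Theorem \ref{train} shows that a zero of order $n\ge1$ at the front produces a train of solitons. If $a$ does not vanish at the spectral point belonging to $x/t=-\frac14$, then moreover
\[
\|u(\cdot,t)\|_{L^\infty}\sim\Big(\frac{2n}{3}\,\frac{\log t}{t}\Big)^{1/3},\qquad t\to\infty .
\]
With $n=1$, this applies to $m(x,0)=\frac12\sech\frac x2$.

The closest earlier work on spectral singularities is by Kamvissis \cite{Ka}. For the focusing nonlinear Schr\"odinger equation he found the size $(\log t/t)^{1/2}$ where a nondegenerate stationary point meets a real zero. At our front the stationary point is degenerate. The logarithmic scales there resemble those of the collisionless shock of the KdV equation \cite{AS77,DVZ,XYZ}, where the reflection coefficient has modulus one; ours has a pole. Extracting solitons from the continuous spectrum by expanding a Marchenko determinant is Khruslov's idea for step-like data \cite{Kh,KK}. We also use the $\db$ form \cite{MM,BJM} of the Deift-Zhou method \cite{DZ}.

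{\bf Organization of the paper:} Section 2 contains the spectral analysis, the Riemann-Hilbert problem and a Marchenko equation that remains valid when $a$ has real zeros. Section 3 gives the long-time asymptotics. In Section 4 we derive the soliton train and the maximum of the solution, and treat the example.

\section{Riemann-Hilbert Problem}
Throughout, $u$ is a global solution of \eqref{mch}, smooth in $t$ with values in the Schwartz space. We write $\sigma_1,\sigma_3$ for the Pauli matrices, $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $e_1,e_2$ for the unit vectors, and $z=p+iv$. The Lax pair \cite{XF} is $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, with $Q^2=1-\lambda^2$ and
\[
U=\frac12\begin{pmatrix}-Q&\lambda m\\-\lambda m&Q\end{pmatrix},\qquad
V=-(u^2-u_x^2)U+\begin{pmatrix}Q/\lambda^2&-(u-Qu_x)/\lambda\\(u+Qu_x)/\lambda&-Q/\lambda^2\end{pmatrix}.
\]

\subsection{Spectral analysis at $\lambda=\infty$}
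Put $Q=iz$. In terms of the variable $k$ of \cite{XF}, $z=\frac12(k-k^{-1})$. Conjugate the pair by a constant diagonal matrix that multiplies the $(1,2)$ entries by $(1-Q)/\lambda$. The $x$-equation becomes
\begin{equation}\label{xeq}
\tilde\Psi_x=\Big(-\frac{iz}2(\sigma_3+m\sigma_1)+\frac m2J\Big)\tilde\Psi .
\end{equation}
Define $\varphi\in(-\frac\pi2,\frac\pi2)$, $y$ and $q$ by
\begin{equation}\label{yq}
m=\tan\varphi,\qquad y=x-\int_x^\infty\big(\sqrt{1+m^2}-1\big)dx',\qquad q=\varphi_y+\sin\varphi .
\end{equation}
Then $\psi=e^{\varphi J/2}\tilde\Psi$ solves the Zakharov-Shabat system $\psi_y=(-\frac{iz}2\sigma_3+\frac q2J)\psi$. This is a form of the known correspondence between the mCH and mKdV hierarchies \cite{KLOQ}. Equation \eqref{mch} gives
\[
\big(\sqrt{1+m^2}\big)_t+\big((u^2-u_x^2)\sqrt{1+m^2}\big)_x=0,
\]
so $x-y$ is bounded uniformly in $x$ and $t$. The matrix of the $t$-equation for $\psi$ tends to $iz\sigma_3/(1+z^2)$ as $|y|\to\infty$. The phase is therefore
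\[
\theta(z)=zy-\frac{2tz}{1+z^2},\qquad \theta'(p)=y-t\,\omega(p),\qquad \omega(p)=\frac{2(1-p^2)}{(1+p^2)^2}.
\]
Since $\theta'''=O(t)$ for $|v|\le\frac12$, in that strip
\begin{equation}\label{imth}
\im\theta(p+iv)=v\,\theta'(p)+O(t|v|^3).
\end{equation}

\subsubsection{Eigenfunctions}
Let $f,g$ solve
\begin{equation}\label{fg}
f_y=\begin{pmatrix}0&q/2\\-q/2&iz\end{pmatrix}f,\quad f|_{y=-\infty}=e_1,\qquad
g_y=\begin{pmatrix}-iz&q/2\\-q/2&0\end{pmatrix}g,\quad g|_{y=+\infty}=e_2 .
\end{equation}
By the usual Volterra theory, $f$ and $g$ are analytic in $\C_+$, smooth up to $\R$, and equal to $e_1+O(1/z)$ and $e_2+O(1/z)$ at infinity. Replacing $z$ by $-\bar z$ conjugates them. Since $(|f|^2)_y=-2v|f_2|^2$ and $(|g|^2)_y=2v|g_1|^2$, for all $y$ and $t$ we have
\begin{equation}\label{apriori}
|f|\le1,\quad |g|\le 1\quad\text{in }\overline{\C_+},\qquad\text{with equality on }\R .
\end{equation}
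These bounds will replace the small-norm theory, which is not directly available when the jump matrix is unbounded.

\subsubsection{Scattering coefficients}
Put $w^\sharp=(\bar w_2,-\bar w_1)^T$ and $a=\det(f,g)$. On $\R$,
\begin{equation}\label{scat}
f=a\,g^\sharp-b\,e^{i\theta}g,\qquad g=-a\,f^\sharp-\bar b\,e^{-i\theta}f,\qquad |a|^2+|b|^2=1 .
\end{equation}
Here $a,b$ do not depend on $(y,t)$, $b$ is a Schwartz function, and $b(-p)=\overline{b(p)}$. The function $a$ is the coefficient $a(k)$ of \cite{XF}. We put $r=b/a$. At $z=0$ the system \eqref{fg} is a rotation, and $\int q\,dy=\int m\,dx=\int u_0\,dx$. Hence
\begin{equation}\label{a0}
a(0)=\cos\Big(\tfrac12\int u_0\,dx\Big),\qquad b(0)=\sin\Big(\tfrac12\int u_0\,dx\Big).
\end{equation}
Our only spectral hypothesis is the following.

\medskip
\noindent{\bf (H)} \emph{The function $a$ has no zeros in $\C_+$, and each real zero of $a$ has finite order.}
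\medskip

The set $Z$ of real zeros is then finite. Dividing $a$ by a suitable power of $(z-z_*)/(z+i)$ for each $z_*\in Z$ leaves a continuous function without zeros in $\overline{\C_+}$. It follows that $|a(z)|^{-1}\lesssim1+\dist(z,Z)^{-C}$ and
\begin{equation}\label{outer}
a(z)=\exp\Big(i\int_\R\frac{\nu(p')\,dp'}{p'-z}\Big),\qquad \nu=-\frac1{2\pi}\log|a|^2\ge0 .
\end{equation}

\subsection{Spectral analysis at $\lambda=0$}
At $z=i$ the system \eqref{xeq} is upper triangular, and its solution that decays at $-\infty$ is $e^{x/2}e_1$. Comparing at $+\infty$, where $f_1\to a$, gives $f(i)=a(i)e^{(x-y)/2}e^{\varphi J/2}e_1$. Thus
\begin{equation}\label{recon}
\tan\frac\varphi2=-\frac{f_2(i)}{f_1(i)},\qquad x-y=2\log\Big|\frac{f(i)}{a(i)}\Big|,\qquad u=\frac12e^{-|x|}*m .
\end{equation}

\subsection{Riemann-Hilbert problem}
Set $M=(f/a,\,g)$ in $\C_+$ and $M(\bar z)=J\overline{M(z)}J^{-1}$. Then $M\to\id$ at infinity and
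\[
M_+=M_-\begin{pmatrix}1+|r|^2&-\bar re^{-i\theta}\\-re^{i\theta}&1\end{pmatrix}\quad\text{on }\R\setminus Z .
\]
Both $M$ and its jump are unbounded near $Z$. To deal with this, fix an almost analytic extension $\tilde b$ of $b$. This is a smooth function on $|v|\le\frac12$, rapidly decreasing in $p$, with $\tilde b(-\bar z)=\overline{\tilde b(z)}$ and $|\db\tilde b|\le C_l|v|^l(1+|p|)^{-l}$ for every $l$. Put $\tilde b^*(z)=\overline{\tilde b(\bar z)}$.

\begin{lemma}\label{remov}
For fixed $(y,t)$, the functions $(f+\tilde be^{i\theta}g)/a$ and $(g+\tilde b^*e^{-i\theta}f)/a$ are bounded in $\C_+$ near each $z_*\in Z$.
\end{lemma}
\begin{proof}
The numerators are smooth up to $\R$, and their $\db$ derivatives vanish there to infinite order. So their Taylor series at $z_*$ are series in $z-z_*$, determined by the values on $\R$. By \eqref{scat} these values are $ag^\sharp$ and $-af^\sharp$.
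\end{proof}

\subsection{Marchenko equation}
Let $F$ be real and smooth, and rapidly decreasing at $+\infty$ with all its derivatives. Let $H$ be the self-adjoint trace class operator on $L^2(0,\infty)$ with kernel $F(y+X+X')$, and let $F^y=F(y+\cdot)$. Define
\begin{equation}\label{K}
K_1=-(1+H^2)^{-1}F^y,\qquad K_2=HK_1,\qquad q[F](y)=-2K_1(0).
\end{equation}
We use the following classical facts \cite{ARS,AS}.
\begin{itemize}
\item[(M1)] The vector $g=e_2+\int_0^\infty (K_1,K_2)^Te^{izX}dX$ solves \eqref{fg} with $q=q[F]$, and $\int_y^\infty q[F]^2=4\langle F^y,(1+H^2)^{-1}F^y\rangle$.
\item[(M2)] If $F$ also depends on $T$ and $3F_T+F_{yyy}=0$, then $q=q[F]$ satisfies $3q_T+q_{yyy}+\frac32q^2q_y=0$.
\end{itemize}
We also have (compare \cite{Po})
\begin{equation}\label{det}
q[F]=2F(y)-2\langle F^y,H(1+H^2)^{-1}F^y\rangle=-4\,\partial_y\im\log\det(1+iH).
\end{equation}
The first equality follows from $(Hw)(0)=\langle F^y,w\rangle$. For the second, let $\psi_l$ be orthonormal eigenfunctions with eigenvalues $\lambda_l\neq0$. Then $\langle F^y,\psi_l\rangle=\lambda_l\psi_l(0)$ and $\langle\psi_l,(\partial_yH)\psi_l\rangle=-\frac12\lambda_l\psi_l(0)^2$. Taking the trace of $\partial_yH$ gives $F(y)=\sum\lambda_l\psi_l(0)^2$. So both expressions equal $2\sum\lambda_l\psi_l(0)^2/(1+\lambda_l^2)$.

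\begin{proposition}\label{march}
Under {\rm(H)}, the function $q$ of \eqref{yq} equals $q[F]$, where for any $0<\eta\le\frac12$
\begin{equation}\label{F}
F(y)=\frac1{2\pi}\int_{\im z=\eta}\frac{\tilde b\,e^{i\theta}}{a}\,dz+\frac i\pi\iint_{0<v<\eta}\frac{\db\tilde b\;e^{i\theta}}{a}\,dp\,dv .
\end{equation}
\end{proposition}
\begin{proof}
The function $F$ is real by symmetry. It decays rapidly at $+\infty$ because $\db\tilde b/a$ vanishes to infinite order on $\R$. Write the eigenfunction as $g=e_2+\int_0^\infty Ke^{izX}dX$. Here $K$ is real, and $q=-2K_1(0)$ by the expansion of \eqref{fg} at large $z$.

The function $(f+\tilde be^{i\theta}g)/a-e_1$ is bounded in the strip by Lemma \ref{remov}, and equals $g^\sharp-e_1$ on $\R$. Multiply it by $e^{izX}/2\pi$ with $X>0$ and apply Stokes' formula. The term $f/a-e_1$ contributes nothing on $\im z=\eta$, since it belongs to the Hardy space above that line. The result is $(K_2,-K_1)^T=F^ye_2+HK$, which is \eqref{K}.
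\end{proof}

\section{Long-time asymptotics}
Let $\xi=x/t$. The range of $\omega$ is $[-\frac14,2]$, with $\omega(0)=2$ and $\omega(\pm\sqrt3)=-\frac14$. We call the values in $\omega(Z)$ \emph{resonant}. The solutions of $\omega(p)=\xi$ are $\pm z_1$ if $0<\xi<2$, and $\pm z_1,\pm z_2$ if $-\frac14<\xi<0$, where
\[
z_1=\Big(\frac{\sqrt{1+4\xi}-1-\xi}{\xi}\Big)^{1/2},\qquad z_2=-\Big(\frac{-\sqrt{1+4\xi}-1-\xi}{\xi}\Big)^{1/2}.
\]
In Cases 2 and 3 below, sums run over the $z_j$ that are present. With these signs $\theta_j'':=4tz_j(3-z_j^2)/(1+z_j^2)^3$ is positive. Put $\nu_j=\nu(z_j)$ and
\begin{gather*}
c(\xi)=2\int_{\omega(p)>\xi}\frac{\nu(p)\,dp}{1+p^2},\qquad
\vartheta_j=\lim_{h\downarrow0}\Big(\int_{\omega(p)>\xi}\frac{\nu(p)\,dp}{p-z_j-h}-\nu_j\log h\Big),\\
\mu(\xi)=\min\big(1,\,|\xi-2|,\,|\xi+\tfrac14|\big).
\end{gather*}

Let $n\ge0$ be the order of vanishing of $a$ at $0$. If $b(0)\ne0$, which is automatic for $n\ge1$, put
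\[
\gamma=\lim_{z\to0}(-iz)^nr(z)\in\R\setminus\{0\}.
\]
The model for the front is built from the $n$-fold integral of the Airy function:
\begin{equation}\label{model}
A_n(s)=\frac1{2\pi}\int_{\im\zeta=1}\frac{e^{i(s\zeta+\zeta^3/3)}}{(-i\zeta)^n}\,d\zeta,\qquad
P_n(s;\Lambda)=-4\,\partial_s\im\log\det(1+i\Lambda\mathbf A_s).
\end{equation}
Here $\mathbf A_s$ has kernel $A_n(s+X+X')$ on $L^2(0,\infty)$. By \eqref{det}, $P_n=q[\Lambda A_n]$.

\begin{theorem}\label{main}
Assume {\rm(H)}. For each $\eps>0$, as $t\to\infty$ and uniformly in $x\in\R$,
\begin{equation}\label{unif}
|u(x,t)|+|m(x,t)|\lesssim t^{-1/2+\eps}\big(\mu(\xi)+t^{-2/3}\big)^{-1/4}.
\end{equation}
If $a(\sqrt3)\neq0$, then $u=O(t^{-1/3})$ for $\xi$ near $-\frac14$. If $a(0)\ne0$, the same holds for $\xi$ near $2$. Furthermore:
\begin{itemize}
\item Case 1: $\xi$ stays at a positive distance from $[-\frac14,2]$. Then $u=O(t^{-\infty})$.

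\item Case 2: $\xi$ lies in a compact subset of $(-\frac14,0)\cup(0,2)$ with no resonant value. Then
\begin{equation}\label{ZM}
u(x,t)=\sum_j2\sqrt{\frac{\nu_j}{t\,z_j(3-z_j^2)}}\,\cos\phi_j+O\Big(\frac{\log t}t\Big),
\end{equation}
where
\begin{align*}
\phi_j={}&-\frac{4tz_j^3}{(1+z_j^2)^2}-z_jc(\xi)-\nu_j\log\theta_j''+2\vartheta_j\\
&+\arg r(z_j)+\arg\Gamma(i\nu_j)+\arg(z_j+i)+\frac\pi4 .
\end{align*}

\item Case 3: $\xi_*\in(-\frac14,0)\cup(0,2)$ is resonant, and $a$ has order $n_j\ge0$ at $z_j=z_j(\xi_*)$. Then for $\frac12<\varsigma<1$,
\begin{equation}\label{res}
\frac1{2t^\varsigma}\int_{|x-\xi_*t|\le t^\varsigma}m^2\,dx=\frac{2(1-\varsigma)}\pi\sum_j\frac{n_j(1+z_j^2)^2}{z_j(3-z_j^2)}\;\frac{\log t}t+O\Big(\frac1t\Big).
\end{equation}

\item Case 4: $x\ge2t-t^{1/3+\delta}$ with $0<\delta<\frac1{25}$, and $b(0)\ne0$. Then, with $\tau=(6t)^{1/3}$,
\begin{equation}\label{front}
u(x,t)=\frac1\tau\,P_n\Big(\frac{x-2t}\tau;\,\gamma\tau^n\Big)+O(t^{-2/3+8\delta}).
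\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
For $Z=\emptyset$, Cases 1 and 2 are the four cases of \cite{XF}. The amplitudes agree, and the phases are derived below in the present normalization. For $n=0$ we have $\gamma=\tan(\frac12\int u_0\,dx)$, and $P_0$ solves the Painlev\'e II equation $P''=sP-\frac12P^3$; see \eqref{ode}. For $n\ge1$ the coupling $\gamma\tau^n$ grows with $t$, so the front is not self-similar. We do not give pointwise leading terms on the rays of Case 3, or near $\xi=0$ and $\xi=-\frac14$.
\end{remark}

In the proofs we first work at fixed $(y,t)$, with $\tilde\xi=y/t=\xi+O(1/t)$.

\subsection{Opening the lenses}
Let $\Sigma_\pm=\{p:\pm\theta'(p)>0\}$. Define $\alpha$ and $\beta$ by the formula \eqref{outer}, with the integral taken over $\Sigma_-$ and $\Sigma_+$ respectively. Then $\alpha\beta=a$ and $|a|\le|\alpha|,|\beta|\le1$. Also $|\alpha|=1$ on $\Sigma_+$ and $|\beta|=1$ on $\Sigma_-$.

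Let $\chi$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For an even Lipschitz function $0\le d(p)\le\frac14$, chosen later, put $\chi_\pm=\mathbf 1_{\Sigma_\pm}(p)\,\chi(v/d(p))$ and
\begin{equation}\label{N}
N=\Big(\frac{f+\chi_+\tilde b\,e^{i\theta}g}{\beta},\ \ \frac{g+\chi_-\tilde b^*e^{-i\theta}f}{\alpha}\Big)\ \text{ in }\C_+,\qquad N(\bar z)=J\overline{N(z)}J^{-1}.
\end{equation}
By \eqref{scat}, $N=(\alpha g^\sharp,\bar\alpha g)$ on $\Sigma_+$ and $N=(\bar\beta f,-\beta f^\sharp)$ on $\Sigma_-$. So $N$ has no jump on $\R$ and takes values in $SU(2)$ there. It tends to $\id$ at infinity. In $\C_+$ it satisfies $\db N=NW$, where $W$ is off-diagonal and
\[
W_{21}=\db(\chi_+\tilde b)\,e^{i\theta}\alpha/\beta,\qquad W_{12}=\db(\chi_-\tilde b^*)\,e^{-i\theta}\beta/\alpha .
\]
For our choices of $d$, $e^{\pm i\theta}$ is bounded on the support of $\chi_\pm$. Then \eqref{apriori} gives
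\begin{equation}\label{Nb}
\|N\|\lesssim\frac1{|a|},\qquad \|\db N\|\lesssim\frac{|\db(\chi_+\tilde b)\,e^{i\theta}|+|\db(\chi_-\tilde b^*)\,e^{-i\theta}|}{|a|}.
\end{equation}
If $N_1$ denotes the first column of $N$, then \eqref{recon} reads
\begin{equation}\label{reconN}
\tan\frac\varphi2=-\frac{N_{21}(i)}{N_{11}(i)},\qquad x-y=c(\tilde\xi)+2\log|N_1(i)| .
\end{equation}

\subsection{The uniform estimate and Case 3}
Fix a small $\eps>0$. Let $\mu=\mu(\tilde\xi)$ and $\rho=t^{-1/2}(\mu+t^{-2/3})^{-1/4}\le t^{-1/3}$. Consider
\[
\mathcal B=\{|p|\le t^\eps:\ |\theta'(p)|\le t^\eps/\rho\}.
\]
This set has at most four components, because $\omega$ has four intervals of monotonicity. On it $|\omega-\tilde\xi|\le e:=t^\eps\rho\,(\mu+t^{-2/3})^{1/2}$. From $\omega'=-4p(3-p^2)/(1+p^2)^3$ we get $|\omega'|\gtrsim t^{-3\eps}\mu(\omega)^{1/2}$ for $|p|\le t^\eps$. If $\mu\ge\max(2e,t^{-2/3})$, the components have length $O(t^{3\eps}e\mu^{-1/2})$. Otherwise $e=O(t^{2\eps}\rho^2)$, and they have length $O(t^{3\eps}e^{1/2})$. In both cases the length is $O(t^{4\eps}\rho)$.

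Take $d\equiv t^{-\eps/2}\rho$. Remove from $\C$ the discs of radius $\rho'=t^{5\eps}\rho$ centered at the points of $Z$, at the real zeros of $\theta'$, and at one point of each component of $\mathcal B$. The number of discs is bounded. Call the remaining set $\mathcal O$.

On $\mathcal O$ we have $\|N\|\lesssim t^C$. We claim that $\|\db N\|\le(1+|p|)^{-2}O(t^{-\infty})$ there. The terms in \eqref{Nb} with $\db\tilde b$ are this small because $v\le d$. The terms with $\db\chi_\pm$ are supported in $d/2\le v\le d$. For $|p|\le t^\eps$, \eqref{imth} gives $\pm\im\theta\ge t^{\eps/2}/4$ on their supports. For $|p|>t^\eps$ we use the decay of $\tilde b$. This proves the claim.

Subtracting from $N$ the solid Cauchy transform of $\mathbf 1_{\mathcal O}\db N$, we obtain an analytic matrix $\hat N=N+O(t^{-\infty})$ on $\mathcal O$ with $\hat N(\infty)=\id$. The function $\log\|\hat N\|$ is subharmonic. It is at most $o(1)$ on $\R\cap\mathcal O$ and at most $C\log t$ on the circles. The angle under which the real diameter of a disc is seen from $z$ is harmonic in each half-plane. This angle equals $\pi/2$ on the circle and is $O(\rho'/|z-p_l|)$, where $p_l$ is the center. By the maximum principle,
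\[
\log\|\hat N(z)\|\le o(1)+C\log t\,\sum_l\frac{\rho'}{|z-p_l|}.
\]
Hence $\hat N=O(1)$ outside the concentric discs of radius $\rho'\log t$. Cauchy's formula on the boundary of their union gives $N(i)=\id+O(\rho'\log t)$. After renaming $\eps$, \eqref{reconN} yields
\begin{equation}\label{phib}
|\varphi|+|x-y-c(\tilde\xi)|\lesssim t^{\eps}\rho .
\end{equation}
This is \eqref{unif} for $m$. The bound for $u$ follows by convolution, since $\rho$ changes by at most a bounded factor over distances $t^{1/3}$.

For Case 3, put $h=t^{\varsigma-1}$. By \eqref{yq} and \eqref{phib},
\[
\int_{|x-\xi_*t|\le t^\varsigma}\big(\sqrt{1+m^2}-1\big)dx=2\int_{|\omega(p)-\xi_*|\le h}\frac{\nu(p)\,dp}{1+p^2}+O(t^{-1/2+\eps}).
\]
Near $\pm z_j$ we have $\nu=-\frac{n_j}\pi\log|p\mp z_j|+O(1)$. So the right side equals
\[
\frac{8h}{\pi}\log\frac1h\,\sum_j\frac{n_j}{|\omega'(z_j)|(1+z_j^2)}+O(h).
\]
On the left, the integrand is $\frac12m^2(1+O(t^{-1+2\eps}))$. This proves \eqref{res}.

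\subsection{Cases 1 and 2, and the bounds $O(t^{-1/3})$}
Let $\mathcal C$ be the set of real zeros of $\theta'$. When $\tilde\xi$ is near $2$, add the point $0$ to $\mathcal C$; when $\tilde\xi$ is near $-\frac14$, add $\pm\sqrt3$. In each situation considered here, $\mathcal C$ stays at a positive distance from $Z$.

Take $d(p)=c_1\min(1,\dist(p,\mathcal C))$ with $c_1$ small. Then $|\theta'|\gtrsim td^{\,l}$, where $l=0$ in Case 1, $l=1$ in Case 2, and $l=2$ near $2$ and $-\frac14$. By \eqref{imth}, $\pm\im\theta\gtrsim tvd^{\,l}$ on the support of $\chi_\pm$. By Lemma \ref{remov} and \eqref{Nb}, $N$ is bounded for fixed $(y,t)$, and it is continuous off a finite set. So the Cauchy-Pompeiu formula gives
\[
\|N(i)-\id\|\lesssim\|\db N\|_{L^1}.
\]
The terms with $\db\tilde b$ contribute $O(t^{-\infty})$. On the support of $\db\chi_\pm$ we have $v\asymp d$, $|a|\gtrsim1$ and $|\db\chi_\pm|\lesssim1/d$. These terms therefore contribute $O(\int e^{-ctd^{\,l+1}}(1+|p|)^{-2}dp)$. This is exponentially small for $l=0$ and $O(t^{-1/3})$ for $l=2$. With \eqref{reconN} and the convolution in \eqref{recon}, this proves Case 1 and the two bounds $O(t^{-1/3})$.

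In Case 2 we compare $N$ with local models. For the moment let $z_j=z_j(\tilde\xi)$. Near $z_j$,
\[
\alpha=e^{i\vartheta_j}(z-z_j)^{i\nu_j}\big(1+O(|z-z_j|\,|\log|z-z_j||)\big).
\]
Form $W^{(j)}$ from $W$ as follows. Replace $\alpha$ by this leading term, $a$ and $\tilde b$ by their values at $z_j$, and $\theta$ by its quadratic Taylor polynomial. Replace $\Sigma_-$ by $(-\infty,z_j)$ and $\mathcal C$ by $\{z_j\}$.

The problem $\db N^{(j)}=N^{(j)}W^{(j)}$ is the parabolic cylinder model \cite{DZ,BJM}. Its variable is $\zeta=(\theta_j'')^{1/2}(z-z_j)$ and its parameter is
\[
r_j=r(z_j)\exp i\big(\theta(z_j)+2\vartheta_j-\nu_j\log\theta_j''\big).
\]
The solution is uniformly bounded and has determinant one. Away from $z_j$ it equals $\id+B_j/(z-z_j)+O(1/t)$, with $B_j$ off-diagonal. Before the lenses are opened, the $(1,1)$ entry of the solution, multiplied by $\zeta^{-i\nu_j}e^{-i\zeta^2/4}$, is
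\[
e^{3\pi\nu_j/4}D_{-i\nu_j}(e^{-3\pi i/4}\zeta)\ \text{ in }\C_+,\qquad e^{-\pi\nu_j/4}D_{-i\nu_j}(e^{\pi i/4}\zeta)\ \text{ in }\C_- .
\]
The Wronskian of these two functions gives
\[
(B_j)_{21}=-\overline{(B_j)_{12}}=\sqrt{\nu_j/\theta_j''}\,\exp i\big(\arg r_j+\arg\Gamma(i\nu_j)+\tfrac\pi4\big).
\]
At $-z_j$ we use the model $\overline{N^{(j)}(-\bar z)}$.

Let $N^0$ be the product of all the models, and write $\db N^0=N^0W^0$. Each $W^{(j)}$ has $L^1$ norm $O(t^{-1/2})$, and near $z_j$ the other factors are $\id+O(t^{-1/2})$. So $W^0$ differs from the sum of the model terms by $O(1/t)$ in $L^1$. Near $z_j$, apart from the terms with $\db\tilde b$,
\[
\|W-W^{(j)}\|\lesssim\big(|\log|z-z_j||+t|z-z_j|^2\big)e^{-ct|z-z_j|^2},
\]
which is $O(t^{-1}\log t)$ in $L^1$. Now
\[
\db\big(N(N^0)^{-1}\big)=N(W-W^0)(N^0)^{-1}.
\]
Near $\mathcal C$, $N$ is bounded uniformly in $t$ by \eqref{Nb}. Away from $\mathcal C$, both $NW=\db N$ and $NW^0$ are $O(t^{-\infty})$ in $L^1$. Hence $N(i)=N^0(i)+O(t^{-1}\log t)$, and \eqref{reconN} gives
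\[
m=4\sum_j\re\frac{(B_j)_{21}}{z_j-i}+O\Big(\frac{\log t}t\Big),\qquad x-y=c(\xi)+O\Big(\frac{\log t}t\Big).
\]

The stationary value $\theta(z_j)$ has $y$-derivative $z_j$. In terms of $z_j(\xi)$ it therefore equals $-4tz_j^3/(1+z_j^2)^2-z_jc(\xi)+O(t^{-1}\log t)$. All other quantities in $B_j$ depend smoothly on $\xi$, and on $t$ only through $t^{-1/2-i\nu_j}$. So convolution with $\frac12e^{-|x|}$ multiplies the $j$th term by $(1+z_j^2)^{-1}$, within the stated error. This is \eqref{ZM}.

\subsection{Case 4}
Near the front $r$ is as large as a power of $t$, so it can only be approximated in the relative sense. We turn the relative error into a congruence of Hankel operators by a factor close to the identity. Let $y\ge2t-2t^{1/3+\delta}$ and
\[
\eta=t^{-1/3-\delta},\qquad R=t^{-1/3+\delta},\qquad R'=t^{-1/3+2\delta},\qquad \mathcal I=\{p+i\eta:|p|\le R\}.
\]
A quantity is called negligible if it is smaller than any prescribed power of $1/t$, once the degrees of the Taylor polynomials below are taken large enough.

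\emph{Step 1: localization.} We have $\theta'(p)\ge y-2t+ct\min(p^2,1)$. By \eqref{imth}, $e^{i\theta}$ is bounded for $0\le v\le\eta$, and it is $O(e^{-ct^\delta})$ on the line $v=\eta$ outside $\mathcal I$. So only $\mathcal I$ matters in \eqref{F}. On $\mathcal I$ we replace $(-iz)^n\tilde b/(\gamma a)$ by its Taylor polynomial $\Pi$ at $0$, for which $\Pi(0)=1$. Put
\[
F_j(y)=\frac\gamma{2\pi}\int_{\mathcal I}\frac{h_j(z)}{(-iz)^n}\,e^{i(z(y-2t)+2tz^3)}dz,\qquad h_0=1,\qquad h_1=\Pi(z)\,e^{-2itz^5/(1+z^2)} .
\]
These functions are real for real $y$ and entire in $y$. Then $F-F_1$ is negligible, and so is $\gamma\tau^{n-1}A_n((y-2t)/\tau)-F_0$.

This holds pointwise, in $L^2(y,\infty)$, and for the norms of the Hankel operators. Indeed, the kernels are superpositions of $E_z\otimes E_z$, where $E_z(X)=e^{izX}$ and $\|E_z\|^2=1/(2v)$. The map $H\mapsto H(1+H^2)^{-1}$ is Lipschitz on self-adjoint operators, and all norms involved are $O(t^C)$. So the first formula in \eqref{det} and scaling give, up to negligible errors,
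\begin{equation}\label{step1}
q=q[F_1],\qquad q[F_0]=\tau^{-1}P_n\big((y-2t)/\tau;\gamma\tau^n\big).
\end{equation}

\emph{Step 2: effective rank.} Let $H$ be the operator of $F_0$ at $y$. Cut $\mathcal I$ into $O(t^{2\delta})$ pieces of length at most $\eta$. On each piece expand $E_z$ about the midpoint to order $\log^2t$. The series converges geometrically, because $\|\partial_z^lE_z\|/l!\le\eta^{-l}(2\eta)^{-1/2}$. So $H$ differs from an operator of rank $O(t^{2\delta}\log^2t)$ by a negligible amount in the trace norm $\|\cdot\|_1$. The singular values of $B=iH(1+iH)^{-1}$ are at most $\min(1,|\lambda_l|)$, where $\lambda_l$ are the eigenvalues of $H$. Hence
\[
\|B\|\le1,\qquad \|B\|_1\lesssim t^{3\delta}.
\]

\emph{Step 3: congruence.} For complex $|\sigma|\le t^{1/3-3\delta}$, let $H_j(\sigma)$ be the operator of $F_j$ at $y+\sigma$. On the disc $|z|\le R'$ we have $h_1-1=O(R'+tR'^5)=O(R')$ and $e^{iz\sigma}-1=O(t^{-\delta})$. This disc contains the set $|\zeta|\le\frac12$, where $\zeta=z/(z+iR')$.

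Let $G_j$ be the Taylor polynomial in $\zeta$ of $(h_je^{iz\sigma})^{1/2}$. We have $|\zeta|\le1$ on $\C_+$ and $\zeta=O(t^{-\delta})$ on $\mathcal I$. So Cauchy's estimates give
\[
\sup_{\C_+}|G_j-1|\lesssim t^{-\delta},\qquad \sup_{\C_+}|G_1-G_0|\lesssim R',
\]
and $G_j^2-h_je^{iz\sigma}$ is negligible on $\mathcal I$.

For $G$ bounded and analytic in $\C_+$, the transpose of multiplication by $G$ on the Hardy space is an operator on $L^2(0,\infty)$. It has norm at most $\sup|G|$ and maps $E_z$ to $G(z)E_z$. Let $T_j$ be this operator for $G_j$. Then $H_j(\sigma)-T_jHT_j^T$ is negligible in trace norm. Also
\[
T_j^{-1}(1+iT_jHT_j^T)T_j=(1+iH)\big(1+B(T_j^TT_j-1)\big),
\]
and the right side has a uniformly bounded inverse. Hence, up to a negligible error,
\[
\mathcal L_j(\sigma):=\log\frac{\det(1+iH_j(\sigma))}{\det(1+iH)}=\tr\log\big(1+B(T_j^TT_j-1)\big).
\]
Both sides are analytic in $\sigma$. By Step 2, $\mathcal L_0=O(t^{2\delta})$ and $\mathcal L_1-\mathcal L_0=O(t^{-1/3+5\delta})$. Apply Cauchy's estimates at $\sigma=0$ and the second formula in \eqref{det}. With $q_0=q[F_0]$, we obtain
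\begin{equation}\label{q0}
q_0=O(t^{-1/3+5\delta}),\qquad |\partial_yq_0|+|q-q_0|=O(t^{-2/3+8\delta}).
\end{equation}

\emph{Step 4: return to $u$.} In $\varphi_y+\sin\varphi=q$ the ratio $\sin\varphi/\varphi$ lies in $[2/\pi,1]$. Integrating in the direction of increasing $y$ gives $\varphi=O(t^{-1/3+5\delta})$ for $y\ge2t-\frac74t^{1/3+\delta}$. In that range
\[
(\varphi-q_0)_y+(\varphi-q_0)=(\varphi-\sin\varphi)+(q-q_0)-\partial_yq_0=O(t^{-2/3+8\delta}).
\]
So $m=\tan\varphi=q_0+O(t^{-2/3+8\delta})$ for $y\ge2t-\frac32t^{1/3+\delta}$. By \eqref{q0}, the bounded shift from $y$ to $x$ and the convolution with $\frac12e^{-|x|}$ change $q_0$ by the same order. With \eqref{step1} this gives \eqref{front}, and Theorem \ref{main} is proved. \qed

\section{Soliton train}
Now let $n\ge1$. By \eqref{a0}, this means that $\int u_0\,dx$ is an odd multiple of $\pi$. For $j\ge0$ define $w_j=w_j(t)>0$ and $x_j$ by
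\begin{equation}\label{wj}
j!\,|\gamma|\,w_j^{-n}\,(48tw_j^3)^{-j-1/2}\,e^{-4tw_j^3}=\sqrt{2\pi},\qquad x_j=2t+6tw_j^2 .
\end{equation}
The left side is decreasing in $w_j$, so the root is unique. For fixed $j$ we have $w_j^3\sim n\log t/(12t)$ and $w_j(x_j-x_{j+1})\sim\log\log t$.

\begin{theorem}\label{train}
Assume {\rm(H)} and $n\ge1$. For each fixed $j_0\geq0$, uniformly for $x\ge x_{j_0}$,
\begin{equation}\label{sol}
u(x,t)=2\sgn\gamma\sum_{j=0}^{j_0}(-1)^jw_j\sech\big(w_j(x-x_j)\big)+O\big(t^{-1/3}(\log t)^{-2/3}\big).
\end{equation}
If in addition $a(\sqrt3)\ne0$, then
\begin{equation}\label{sup}
\lim_{t\to\infty}\Big(\frac t{\log t}\Big)^{1/3}\|u(\cdot,t)\|_{L^\infty}=\Big(\frac{2n}3\Big)^{1/3}.
\end{equation}
\end{theorem}

Together with Theorem \ref{main}, this gives a dichotomy. Under (H) and $a(\sqrt3)\neq0$, the estimate $\|u\|_{L^\infty}=O(t^{-1/3})$ holds if and only if $\int u_0\,dx\notin\pi+2\pi\mathbb Z$.

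We study $P=P_n(s;\Lambda)$ for large $|\Lambda|$. Since $P$ is odd in $\Lambda$, take $\Lambda>0$. Put $L=\log\Lambda$ and
\[
\ell_j(\vk)=\frac{\Lambda\,j!}{\sqrt{2\pi}}\,\vk^{-n}(8\vk^3)^{-j-1/2}e^{-2\vk^3/3}.
\]
Define $\vk_j$ by $\ell_j(\vk_j)=1$, and let $s_j=\vk_j^2$. Then $\vk_j^3\sim\frac32L$. For $\Lambda=|\gamma|\tau^n$ we have $w_j=\vk_j/\tau$ and $x_j=2t+\tau s_j$.

\subsection{The leading solitons}
\begin{lemma}\label{lsol}
Uniformly for $s\ge s_{j_0}$,
\[
P=2\sum_{j=0}^{j_0}(-1)^j\vk_j\sech\big(\vk_j(s-s_j)\big)+O(L^{-2/3}).
\]
\end{lemma}
\begin{proof}
Let $\vk=\sqrt s$ and $\ell_j=\ell_j(\vk)$, and let $\sigma$ be complex with $|\sigma|\le1/\vk$. Then $\ell_{j+1}/\ell_j=(j+1)/(8\vk^3)$ and $\ell_{j_0}\le1$. In \eqref{model} put $-i\zeta=\varpi=\vk-ip$ with $p\in\R$. The exponent becomes
\[
-s\varpi+\tfrac13\varpi^3=-\tfrac23\vk^3-\vk p^2+\tfrac i3p^3 .
\]
Write $\det(1+i\Lambda\mathbf A_{s+\sigma})=\sum_k i^kD_k$ for the Fredholm series. By the Cauchy determinant formula,
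\[
D_k=\frac{\Lambda^k}{k!\,(2\pi)^k}\int_{\R^k}\frac{\prod_{l<l'}(\varpi_l-\varpi_{l'})^2}{\prod_{l,l'}(\varpi_l+\varpi_{l'})}\prod_l\varpi_l^{-n}e^{-(s+\sigma)\varpi_l+\varpi_l^3/3}\,dp_l .
\]
For fixed $k$ apply Laplace's method with $p_l=O(\vk^{-1/2})$. The corrections of order $\vk^{-3/2}$ are odd in $(p_1,\dots,p_k)$ and integrate to zero. The norms of the Hermite polynomials give
\[
\frac1{k!}\int_{\R^k}\prod_{l<l'}(p_l-p_{l'})^2\,e^{-\vk\sum p_l^2}\,dp=\prod_{j<k}j!\,\sqrt\pi\,2^{-j}\vk^{-j-1/2}.
\]
Therefore
\begin{equation}\label{Dk}
D_k=(-1)^{k(k-1)/2}e^{-k\vk\sigma}\,\ell_0\cdots\ell_{k-1}\,\big(1+O(\vk^{-3})\big).
\end{equation}

To bound the tail of the series, expand $e^{-\varpi X}=e^{-\vk X}e^{ipX}$ in powers of $p$, keeping $2j_0+1$ terms. This writes $\Lambda\mathbf A_{s+\sigma}$ as an operator of rank at most $2j_0+1$ and norm $O(\ell_0)=O(\vk^{3j_0})$, plus a remainder. The remainder has trace norm $O(\ell_0\vk^{-3(2j_0+1)/2})=O(\vk^{-3/2})$. So $|\det(1+\zeta\Lambda\mathbf A_{s+\sigma})|\lesssim\vk^C$ for $|\zeta|=\vk$, and $|D_k|\lesssim\vk^{C-k}$ for all $k$. Hence there is a fixed $k_0>j_0$ with $\sum_{k>k_0}|D_k|=O(\vk^{-3})$.

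Now consider the product $\prod_{j<k_0}(1+i(-1)^j\ell_je^{-\vk\sigma})$. When it is written as a polynomial in the same way, its coefficients also satisfy \eqref{Dk}. Each factor has modulus at least $c\max(1,\ell_j)$, because $|\vk\sigma|\le1$. So the determinant equals this product times $1+O(\vk^{-3})$. Take the logarithmic derivative at $\sigma=0$ and use Cauchy's estimate. This gives
\[
P=2\vk\sum_{j<k_0}(-1)^j\sech(\log\ell_j)+O(\vk^{-2}).
\]
The terms with $j>j_0$ are $O(\vk^{-2})$. For the others, $\partial_s\log\ell_j=-\vk+O(\vk^{-2})$, and $\log\ell_j=0$ at $s_j$. So replacing $\vk\sech(\log\ell_j)$ by $\vk_j\sech(\vk_j(s-s_j))$ costs $O(\vk_j^{-2})$.
\end{proof}

Lemma \ref{lsol} and \eqref{front} prove \eqref{sol}. Since $2w_0\sim(2n\log t/(3t))^{1/3}$, they also give the lower bound in \eqref{sup}.

\subsection{The maximum of the solution}
It remains to show that nothing behind the first solitons is asymptotically higher. We derive a forced Painlev\'e II equation from the scaling symmetry of mKdV, a device familiar from small-data theory \cite{HG}. We then argue as in the Sonin-P\'olya theorem on successive maxima.

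\begin{lemma}\label{lsup}
There is a constant $C$, depending only on $n$, such that for large $\Lambda$ and all $S\ge2$,
\[
\sup_{s\ge-S}P^2\le4s_0+C+CL^{-1/3}\log(S+L).
\]
\end{lemma}
\begin{proof}
Put $\D=\Lambda\partial_\Lambda$, $\Omega=\frac14\int_s^\infty P$ and $\E=\int_s^\infty P^2$. Let $H,K_1,K_2,g$ be as in \eqref{K} and (M1), for $F=\Lambda A_n$.

\emph{An energy inequality.} The function $\Lambda T^{(n-1)/3}A_n(yT^{-1/3})$ satisfies $3F_T+F_{yyy}=0$. By (M2), $T^{-1/3}P(yT^{-1/3};\Lambda T^{n/3})$ solves mKdV. Set $T=1$ and integrate from $s$ to $\infty$:
\begin{equation}\label{ode}
P''+\tfrac12P^3-sP=4n\,\D\Omega .
\end{equation}
It follows that
\[
P'^2+\tfrac14P^4-sP^2=\E-n\,\D\E+8nP\,\D\Omega,
\]
because both sides have the same derivative and vanish at $+\infty$. By (M1), $\D\E=8\|K_1\|^2\ge0$. Hence
\begin{equation}\label{energy}
\tfrac14P^4-sP^2\le\E+8n\,|P|\,|\D\Omega| .
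\end{equation}

\emph{A formula for $\D\Omega$.} Differentiating \eqref{K} in $\Lambda$ gives $\D P=P-4\langle K_1,K_2\rangle$. For real $z$, \eqref{fg} gives $\partial_s\im(g_1\bar g_2)=-z\re(g_1\bar g_2)$. By Plancherel's theorem,
\[
\int_\R\re(g_1\bar g_2)\,dz=\pi K_1(0)+2\pi\langle K_1,K_2\rangle=-\frac\pi2\,\D P .
\]
Integrating in $s$, we obtain
\begin{equation}\label{DO}
\D\Omega=-\frac1{2\pi}\int_\R\frac{\im(g_1\bar g_2)}z\,dz .
\end{equation}

\emph{Conclusion.} Let $s_*=s_0+1$. The contour used in Lemma \ref{lsol} gives $|\Lambda A_n(s)|\le2\vk\,\ell_0(\vk)\lesssim e^{-(s-s_*)}$ for $s=\vk^2\ge s_*$. By \eqref{det}, $P$ obeys the same bound there. Let $P_*=\max_{s\ge-S}|P|$, attained at $\hat s$. We may assume that $P_*\ge2\sqrt{s_0}$, so that $\hat s<s_*$. Then
\begin{equation}\label{Eb}
\E(\hat s)\le P_*^2(s_*-\hat s)+C .
\end{equation}

We estimate \eqref{DO} at $\hat s$. Put $D=P_*^2(S+L)^2$. For real $z$ the propagator of \eqref{fg} is unitary. So $|g|=1$ and $|g_1(s)|\le\frac12\int_s^\infty|P|$, and hence
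\[
|\partial_zg(\hat s)|\le\int_{\hat s}^\infty|g_1|\,ds\lesssim D .
\]
Since $\im(g_1\bar g_2)$ vanishes at $z=0$, the range $|z|\le1/D$ contributes $O(1)$ to \eqref{DO}. The range $1/D\le|z|\le D$ contributes $O(\log D)$. The range $|z|\ge D$ contributes $O(1)$ by the Cauchy-Schwarz inequality, because
\[
\int_\R|g_1|^2dz=2\pi\|K_1\|^2\le\tfrac\pi2\,\E(\hat s)\lesssim D .
\]
Thus $|\D\Omega(\hat s)|\lesssim\log D$. Insert this and \eqref{Eb} into \eqref{energy}. The terms containing $\hat s$ cancel, and we are left with
\[
\tfrac14P_*^4\le s_*P_*^2+C+CP_*\log\big(P_*(S+L)\big).
\]
Dividing by $P_*^2\gtrsim L^{2/3}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{sup}]
Fix $0<\delta<\frac1{25}$. For $x\ge2t-t^{1/3+\delta}$ use \eqref{front} and Lemma \ref{lsup} with $S=t^\delta$. Here $L\sim\frac n3\log t$ and $s_0\asymp L^{2/3}$. So $|u|\le2w_0(1+C\delta)$ for large $t$, with $C$ independent of $\delta$.

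For $\xi$ near $-\frac14$, Theorem \ref{main} gives $u=O(t^{-1/3})$. At all remaining points $\mu(\xi)\ge t^{-2/3+\delta}$, and \eqref{unif} gives $u=O(t^{-1/3-\delta/4+\eps})$. Both bounds are $o(w_0)$ if $\eps<\delta/4$. Letting $\delta\to0$ completes the proof of Theorem \ref{train}.
\end{proof}

\subsection{An example}
\begin{proposition}
Let $m(x,0)=\varrho\sech\varrho x$ with $0<\varrho\le\frac12$. Then the solution is global, and the only zero of $a$ in $\overline{\C_+}$ is a simple zero at $z=0$. Theorem \ref{train} applies with $n=1$ and $\gamma=2\varrho/\pi$.
\end{proposition}
\begin{proof}
A local solution exists and continues as long as $m$ stays bounded \cite{GLOQ,CLQZ}. The same energy estimates for $m_t+(u^2-u_x^2)m_x=-2u_x(1+m^2)$, with polynomial weights, keep it in the Schwartz class. The quantity $\int q^2dy=\int(\varphi_y^2+\sin^2\varphi)\,dy$ is conserved, since it is $4i$ times the coefficient of $1/z$ in $a$. Hence
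\[
1-\cos\varphi\le\int|\varphi_y\sin\varphi|\,dy\le\tfrac12\int q^2dy\le\tfrac12\|m(\cdot,0)\|_{H^1}^2=\varrho+\tfrac13\varrho^3<1 .
\]
So $m$ stays bounded.

For the zeros of $a$ we use the argument of Klaus and Shaw \cite{KS}. At $t=0$ we have $q=\cos\varphi\,(m+m_x/(1+m^2))>0$ and $\int q\,dy=\pi$. Put $\Theta=\frac12\int_{-\infty}^yq\in(0,\frac\pi2)$. The ratio $w=f_2/f_1$ satisfies $w_y=izw-\frac q2(1+w^2)$, so
\[
|w|_y\le-v|w|+\tfrac q2(1+|w|^2).
\]
Equality on an interval forces $w<0$ there, which is impossible for real $z\ne0$. So $|f_2/f_1|<\tan\Theta$ for all $z\ne0$ in $\overline{\C_+}$. In the same way $|g_1/g_2|\le\cot\Theta$. Therefore $a=f_1g_2-f_2g_1\ne0$ for these $z$.

At $z=0$ we have $f=(\cos\Theta,-\sin\Theta)^T$, $a(0)=0$ and $b(0)=1$. Differentiating \eqref{fg} in $z$ gives $a'(0)=-\frac i2\int\sin2\Theta\,dy$. Here $2\Theta=\varphi+\mathfrak m$, where $\mathfrak m=\int_{-\infty}^xm\,dx'=2\arctan e^{\varrho x}$. Thus
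\[
\int\sin2\Theta\,dy=\int(m\cos\mathfrak m+\sin\mathfrak m)\,dx=\int\sech\varrho x\,dx=\frac\pi\varrho .
\]
So the zero is simple and $\gamma=2\varrho/\pi$.
\end{proof}

\end{document}
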